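\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\WP}{\omega_{\rm WP}}
\newcommand{\cone}{\omega_{\rm cone}}
\newcommand{\Nreg}{N^{\rm reg}}
\newcommand{\Nsnc}{N^{\rm snc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[The conical estimate for twisted K\"ahler-Einstein metrics]{A short proof of the conical estimate for twisted K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Tosatti and Zhang showed that the twisted K\"ahler-Einstein metric on the base of a Calabi-Yau fibration is conical, up to logarithmic factors, at the simple normal crossings points of the discriminant. We give a short proof, which also removes the logarithmic factor from their lower bound. The volume form is controlled by the Schwarz lemma for period maps, and the metric by the maximum principle applied to smooth K\"ahler metrics. We use neither limits of Hodge structures nor the theory of conical Monge-Amp\`ere equations.
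\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^m\to N^n$, $0<n<m$, be a fiber space with Calabi-Yau generic fiber. In two natural situations, Song-Tian \cite{ST0,ST} constructed a K\"ahler metric $\omega$ on the complement of the discriminant locus in $N$ with
\begin{equation}\label{twisted}
\Ric(\omega)=\lambda\omega+\WP,\qquad \lambda\in\{0,-1\},
\end{equation}
where $\WP\geq0$ is the Weil-Petersson form of the fibers. It is the limit of collapsing Ricci-flat metrics on $M$ when $\lambda=0$ \cite{To}, and of the K\"ahler-Ricci flow when $\lambda=-1$. The singularities of $\omega$ were described in \cite{He,GTZ2} when $N$ is a curve, and by Gross-Tosatti-Zhang \cite{GTZ} in every dimension. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The Calabi-Yau setting}
Let $M$ be a projective manifold with a nowhere vanishing holomorphic $m$-form $\Omega$, and let $f$ be a surjective holomorphic map with connected fibers onto a normal projective variety $N$, equipped with a K\"ahler form $\omega_N$. The discriminant $D$ consists of the singular points of $N$ and the critical values of $f$ in the regular locus $\Nreg$. On $N_0=N\setminus D$ consider the volume form
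\[
\mu=c_0f_*\big((\mn)^{m^2}\Omega\wedge\ov\Omega\big),
\]
with $c_0>0$ chosen so that $\int_{N_0}\mu=\int_N\omega_N^n$. The metric in question is $\omega=\omega_N+\ddbar\vp$, where $\vp$ is a bounded $\omega_N$-psh function on $N$, smooth on $N_0$, which solves $\omega^n=\mu$ there \cite{ST,To,EGZ}. It satisfies \eqref{twisted} with $\lambda=0$.

Let $D^{(1)}=\bigcup_iD_i$ be the union of the divisorial components of $D$, and $D^{(2)}$ the union of the other components. Denote by $\Nsnc$ the set of points of $\Nreg$ near which $D^{(1)}$ is empty or has simple normal crossings. Each $x\in\Nsnc$ is the center of an \emph{adapted chart}: a unit polydisc $U$ with coordinates $z_1,\dots,z_n$ such that, after renumbering, $D_i\cap U=\{z_i=0\}$ for $i\leq k$ and the other $D_i$ miss $U$. A K\"ahler metric $\cone$ on $\Nsnc\setminus D^{(1)}$ is \emph{conical with angles} $2\pi\alpha_i$ if near each such $x$ it is uniformly equivalent to
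\begin{equation}\label{model}
\sum_{i\leq k}\frac{\mn\,dz_i\wedge d\ov z_i}{|z_i|^{2(1-\alpha_i)}}+\sum_{i>k}\mn\,dz_i\wedge d\ov z_i .
\end{equation}
Fix defining sections $s_i$ of the $D_i$ on $\Nreg$, and Hermitian metrics with $|s_i|\leq1$.

\begin{theorem}\label{main}
In the Calabi-Yau setting the following hold.
\begin{itemize}
\item[(a)] The metric $\omega$ extends across $D^{(2)}$ to a smooth K\"ahler metric on $\Nreg\setminus D^{(1)}$.
\item[(b)] There is a conical metric $\cone$, with angles $2\pi\alpha_i$ where $\alpha_i\in\mathbb Q\cap(0,1]$, such that every $x\in\Nsnc$ has a neighborhood $U$ and constants $A,C>0$ for which
\begin{equation}\label{estimate}
C^{-1}\cone\leq\omega\leq C\Big(1-\sum_i\log|s_i|\Big)^A\cone\quad\text{on }U\setminus D^{(1)}.
\end{equation}
\end{itemize}
In particular, if $N$ is smooth and $D^{(1)}$ has simple normal crossings, then \eqref{estimate} holds on all of $N\setminus D^{(1)}$.
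\end{theorem}

This contains \cite[Theorem 1.1]{GTZ}, where the lower bound carries the extra factor $(1-\sum_i\log|s_i|)^{-A\max(n-2,0)}$. The last assertion is also proved in \cite{GTZ}, by a separate argument, and is combined there with \cite{TZ} to identify the Gromov-Hausdorff limit of the collapsing metrics. For later work on these limits by other methods see \cite{Sz,LTZ}. We make no claim about $\omega$ near the points outside $\Nsnc$.

\subsection{The K\"ahler-Ricci flow setting}
Now let $M$ be compact K\"ahler, with $K_M$ semiample and Kodaira dimension $n$. For $\ell$ sufficiently divisible, a basis $\sigma_0,\dots,\sigma_r$ of $H^0(M,\ell K_M)$ defines the fiber space $f:M\to N\subset\mathbb P^r$. Put $\omega_N=\frac1\ell\omega_{\rm FS}|_N$ and $\mu=f_*\mathcal M$, where $\mathcal M=(\sum_j|\sigma_j|^2)^{1/\ell}$ is a smooth positive volume form on $M$. Here $\omega=\omega_N+\ddbar\vp$, with $\vp$ again bounded, $\omega_N$-psh and smooth on $N_0$, solves $\omega^n=e^\vp\mu$, and \eqref{twisted} holds with $\lambda=-1$ \cite{ST}. Our proof gives the corresponding result of \cite{GTZ} with the same improvement.

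\begin{theorem}\label{flow}
All the conclusions of Theorem \ref{main} hold in the K\"ahler-Ricci flow setting.
\end{theorem}

\subsection{Strategy of proof}
As in \cite{GTZ}, we estimate first $\omega^n$ and then $\omega$. Both steps are done differently.

In \cite{GTZ} the volume form is studied through the monodromy theorem, the canonical extension of the Hodge bundle and semistable reduction. In section \ref{secvol} we instead \emph{define} $1-\alpha_i$ as the Lelong number of the Ricci current of $\mu$ along $D_i$. The rest of this current is $\WP$, which lies between zero and a multiple of the Poincar\'e metric. These two inequalities give the two bounds for $\mu$. The use of Siu's decomposition and of log canonical thresholds in this context is due to Kim \cite{Ki}, and the Poincar\'e growth of $\WP$ is classical; see also \cite{Yo} for one-parameter degenerations.

To pass from the volume form to the metric, \cite{GTZ} uses three layers of approximation, the existence theory for conical metrics \cite{JMR,GP}, a variant of the Laplacian estimate of Guenancia-P\u aun \cite{GP}, and curvature bounds for a conical reference metric. The alternative second order estimate of Broder \cite{Br} is also based on the curvature of such a metric. In section \ref{seclow} we use only smooth metrics and no conical reference metric. The main observation is the following. If a local equation $y$ of $D_i$ is smoothed to $|y|^2+t$, the resulting Ricci curvature term has rank one and points along $dy$. In the Bochner formula for $|dy|^2$ it therefore contributes exactly $(1-\alpha_i)\Delta\log(|y|^2+t)$. A local maximum principle then gives $|dy|_\omega\leq C|y|^{1-\alpha_i}$.

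Several ideas in section \ref{seclow} come from earlier work. The closest is that of C. Yao \cite{Yao}, who for a smooth divisor first proves the rough Chern-Lu bound of Chen-Donaldson-Sun \cite{CDS} for smooth approximations, and then improves it locally. His local step is an upper bound, obtained by perturbing the cone angle and by Moser iteration. Treating one component at a time is the device of Datar-Song \cite{DS}, also used in \cite{GTZ}. Our rough bound uses Tsuji's barrier \cite{Ts} and P\u aun's way of absorbing a quasi-psh weight \cite{Pa}; for a global form of it see \cite{CCH}. Auxiliary functions like $(|y|^2+t)^{\alpha}$ appear in \cite{GP,Yao}.

Part (a) of Theorem \ref{main} is proved in section \ref{seccodim}, part (b) in section \ref{secmain}, and Theorem \ref{flow} in section \ref{secflow}. Throughout, $c$ and $C$ denote positive constants which may change from line to line.

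\section{Bounds for the volume form}\label{secvol}

We work in the Calabi-Yau setting. In a coordinate chart $U\subset\Nreg$, with Euclidean volume form $dV$, write $\mu=e^{-u}dV$. Dividing $\Omega$ by $f^*(dz_1\wedge\dots\wedge dz_n)$ gives a holomorphic volume form $\Omega_z$ on each fiber $M_z$, $z\in U\setminus D$, and
\begin{equation}\label{hodge}
e^{-u(z)}=c\,(\mn)^{(m-n)^2}\int_{M_z}\Omega_z\wedge\ov{\Omega_z},\qquad \ddbar u=\WP .
\end{equation}
We need two classical facts about smooth families.
\begin{itemize}
\item[(H1)] The class $[\Omega_z]$ is a holomorphic section of the flat bundle with fibers $H^{m-n}(M_z,\mathbb C)$ \cite{Gr}.
\item[(H2)] There is a constant $K$, depending only on the Hodge numbers of the fibers, such that every holomorphic map $\gamma$ from the unit disc to $N_0$ satisfies
\[
0\leq\gamma^*\WP\leq K\,\frac{\mn\,d\zeta\wedge d\ov\zeta}{(1-|\zeta|^2)^2}.
\]
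\end{itemize}
The second is the Schwarz lemma for period maps. Indeed, Griffiths' curvature formula \cite{Gr} expresses $\WP$ as the squared norm of one component of the differential of the period map. The period domain has holomorphic sectional curvature bounded above by a negative constant in horizontal directions \cite[Section 9]{GS}, so Ahlfors' lemma bounds this differential; see \cite[Section 3]{Sc}. By passing to the universal cover, (H2) also holds on the punctured disc, with the Poincar\'e metric $\mn\,d\zeta\wedge d\ov\zeta/(|\zeta|\log|\zeta|^2)^2$ on the right.

The next lemma is due to Song-Tian \cite{ST}.

\begin{lemma}\label{lower}
We have $\mu\geq c\,\omega_N^n$ on $N_0$.
\end{lemma}
\begin{proof}
Let $\omega_M$ be a K\"ahler form on $M$. By compactness,
\[
(\mn)^{m^2}\Omega\wedge\ov\Omega\geq c\,f^*\omega_N^n\wedge\omega_M^{m-n}.
\]
Integrate along the smooth fibers, which all have the same $\omega_M$-volume.
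\end{proof}

Thus $u$ is psh on $U\setminus D$ and locally bounded above on $U$, so it extends to a psh function on $U$. A change of coordinates alters $u$ by a pluriharmonic function, so $T=\ddbar u$ is a closed positive current on $\Nreg$. By Siu's theorem \cite{Si},
\begin{equation}\label{siu}
T=2\pi\sum_ia_i[D_i]+T',
\end{equation}
where $a_i\geq0$ is the generic Lelong number of $T/2\pi$ along $D_i$, and $T'\geq0$ has no mass on $D$. In other words, $T'$ is the extension of $\WP$ by zero. We set $\alpha_i=1-a_i$.

\begin{proposition}\label{volume}
The numbers $\alpha_i$ lie in $\mathbb Q\cap(0,1]$. In an adapted chart centered at $x\in\Nsnc$ we have, near $x$ and away from $D$,
\begin{equation}\label{volest}
C^{-1}\leq\frac{\mu}{dV}\prod_{i\leq k}|z_i|^{2a_i}\leq C\prod_{i\leq k}\big(-\log|z_i|^2\big)^{nK}.
\end{equation}
\end{proposition}
\begin{proof}
On the polydisc $U$ let
\[
v=u-\sum_{i\leq k}a_i\log|z_i|^2,\qquad
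P=-\sum_{i\leq k}\log(-\log|z_i|^2)-\sum_{i>k}\log(1-|z_i|^2).
\]
Then $\ddbar v=T'$ by \eqref{siu}. The function $P$ is psh on $U$, and away from $D^{(1)}$ the form $\ddbar P$ is the product of the Poincar\'e metrics.

Since $\dim D^{(2)}\leq n-2$, almost every disc in $U$ parallel to the $z_j$-axis misses $D^{(2)}$, and meets $D^{(1)}$ only at $z_j=0$ if $j\leq k$ and nowhere if $j>k$. Applying (H2) to these discs and using continuity, we see that on $U\setminus D$ each diagonal entry of $\WP$ is at most $K$ times that of $\ddbar P$. A semipositive Hermitian matrix is at most $n$ times its diagonal part, so $\WP\leq nK\ddbar P$ on $U\setminus D$. As $T'$ has no mass on $D$, this gives
\[
0\leq\ddbar v\leq nK\ddbar P
\]
as currents on $U$. Hence both $v$ and $nKP-v$ agree almost everywhere with psh functions, and so are bounded above near $x$. That is, $nKP-C\leq v\leq C$, which is \eqref{volest}.

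Now take $x\in\Nreg$ to be a smooth point of $D$ lying on $D_i$, with local equation $y$. By \eqref{volest}, the form $|y|^{-2\tau}\mu$ is integrable near $x$ exactly when $\tau<\alpha_i$. Since $f$ is proper, this integrability is equivalent to that of $|y\circ f|^{-2\tau}$ near the compact set $f^{-1}(x)\subset M$. On a log resolution of $f^*D_i$, the latter condition reads $\tau<\min_j(b_j+1)/m_j$. Here $j$ runs over the finitely many components of the pullback of $f^*D_i$ whose image in $N$ contains $x$, the $m_j\geq1$ are their multiplicities, and the $b_j\geq0$ are the orders of vanishing of the Jacobian along them (cf.\ \cite[Proposition 1.7]{DK}). So $\alpha_i$ is positive and rational.
\end{proof}

\section{Lower bounds for the metric}\label{seclow}

The fibration plays no role in this section. We assume only that $N$ is a normal projective variety with K\"ahler form $\omega_N$, that $D\subsetneq N$ is an analytic set containing the singular locus, and that $\vp$ is a bounded $\omega_N$-psh function for which $\omega=\omega_N+\ddbar\vp$ is a smooth K\"ahler metric on $N_0=N\setminus D$. Inequalities involving $\omega$ are understood on $N_0$.

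\begin{theorem}\label{key}
Suppose that $\Ric(\omega)\geq-\omega$ and $\omega^n\geq c\,\omega_N^n$, and let $x\in\Nreg$.
\begin{itemize}
\item[(a)] We have $\omega\geq C^{-1}\omega_N$ near $x$.
\item[(b)] Let $Y\subset D$ be a prime divisor through $x$ with local equation $y$, and let $0\leq a<1$. If $\omega^n\geq c\,|y|^{-2a}\omega_N^n$ near $x$, then
\[
\omega\geq C^{-1}|y|^{-2a}\mn\,dy\wedge d\ov y\quad\text{near }x.
\]
\end{itemize}
\end{theorem}

We prove both parts together. For (a) alone, take $Y=\emptyset$ and $a=0$, put $s=1$ below, and omit Lemma \ref{local}.

\subsection{Smooth approximation}
By Hironaka's theorem there is a projective resolution $\pi:X\to N$, isomorphic over $\Nreg$, and an effective divisor $F$ with support $\pi^{-1}(N\setminus\Nreg)$ such that $-F$ is $\pi$-ample. (If $N$ is smooth, then $X=N$ and $F=0$.) Let $\theta=\pi^*\omega_N$ and let $s_F$ be a defining section of $F$. For a suitable Hermitian metric on $\mathcal O(F)$, with curvature $R_F$, and some $\delta>0$, the form
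\[
\omega_X=\theta-\delta R_F
\]
is K\"ahler. The ratio $\theta^n/\omega_X^n$ is locally comparable to $\sum_j|J_j|^2$, where the $J_j$ are the maximal minors of $d\pi$, and these have no common zero outside $F$. By the Nullstellensatz, after replacing $F$ by a multiple and adjusting $\delta$, we have $\theta^n\geq c\,|s_F|^2\omega_X^n$.

We regard $N_0$ as a subset of $X$, and define $\Phi$ on $N_0$ by
\[
\omega^n=e^{\vp-\Phi}|s_F|^2\omega_X^n .
\]
The hypotheses show that $\Phi\leq C$ and
\[
\ddbar\Phi=\Ric(\omega)+\omega-\theta-R_F-\Ric(\omega_X)\geq-C\omega_X ,
\]
so $\Phi$ extends to a quasi-psh function on $X$. Let $s$ be a defining section of the strict transform of $Y$, and choose a Hermitian metric such that $|s|=|y|$ near $x$. Since $\Phi\leq a\log|y|^2+C$ near $x$, the generic Lelong number of $\Phi$ along $\{s=0\}$ is at least $a$. By Siu's theorem, $\phi=\Phi-a\log|s|^2$ is quasi-psh on $X$.

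Let $t$ run through $1,\frac12,\frac13,\dots$. From now on all constants are independent of $t$. By the regularization theorem \cite{De,BK}, there are smooth functions $\phi_t$ on $X$ which decrease to $\phi$ as $t\to0$ and satisfy $\ddbar\phi_t\geq-C\omega_X$. Put
\[
\Phi_t=\phi_t+a\log(|s|^2+t),\qquad
\rho_t=\log(|s_F|^2+\ve_t),\qquad
\nu_t=e^{\rho_t-\Phi_t}\omega_X^n ,
\]
where $\ve_t\in(0,1]$ is so small that $\ve_te^{\vp-\Phi_t}\leq(t/2)^n$. Then $\Phi_t$ decreases to $\Phi$, and on $N_0$
\begin{equation}\label{sandwich}
e^{\Phi-\Phi_t}\omega^n\leq e^\vp\nu_t\leq\omega^n+(t/2)^n\omega_X^n .
\end{equation}
The volume form $\nu_t$ is smooth and positive on $X$, so the Aubin-Yau theorem \cite{Au,Ya} provides smooth K\"ahler metrics
\begin{equation}\label{ma}
\omega_t=\theta+t\omega_X+\ddbar\vp_t,\qquad \omega_t^n=e^{\vp_t}\nu_t .
\end{equation}
Including the factor $e^{\vp_t}$ makes the convergence elementary.

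\begin{lemma}\label{conv}
We have $\vp_t\geq-C$ on $X$ and $\vp_t\leq C$ near $x$. Moreover $\omega_t\to\omega$ weakly on $N_0$.
\end{lemma}
\begin{proof}
We first show that $\vp_t\geq\vp$ on $N_0$. Let $\sigma$ be a nonzero section of a Hermitian line bundle on $X$ which vanishes on $X\setminus N_0$, with $|\sigma|\leq1$. For small $\tau>0$, the function $\vp_t-\vp-\tau\log|\sigma|^2$ attains its minimum at a point where $\sigma\neq0$. At that point $\omega_t\geq\omega+\frac t2\omega_X$, so by \eqref{sandwich}
\[
e^{\vp_t}\nu_t=\omega_t^n\geq\omega^n+(t/2)^n\omega_X^n\geq e^\vp\nu_t .
\]
The minimum is therefore nonnegative, and letting $\tau\to0$ gives $\vp_t\geq\vp\geq-C$.

Since $\vp$ is bounded, $\int_{N_0}\omega^n=\int_X\theta^n$ by Bedford-Taylor theory \cite{BT}. Hence, by \eqref{sandwich} and monotone convergence,
\[
0\leq\int_X(e^{\vp_t}-e^\vp)\nu_t\leq\int_X(\theta+t\omega_X)^n-\int_{N_0}e^{\Phi-\Phi_t}\omega^n\longrightarrow0 .
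\]
Now $e^{\vp_t}-e^\vp\geq c(\vp_t-\vp)\geq0$, and $\nu_t\geq c\,|s_F|^2\omega_X^n$ because $\Phi_t\leq\Phi_1\leq C$. So $\vp_t\to\vp$ in $L^1_{\rm loc}(X\setminus F)$. This gives the weak convergence. It also gives the upper bound near $x$, by the sub-mean value inequality, since $\ddbar\vp_t\geq-C\omega_X$.
\end{proof}

\subsection{Two applications of the maximum principle}
Let $\tr$ and $\langle\cdot,\cdot\rangle$ denote the trace and inner product of real $(1,1)$-forms with respect to $\omega_t$, and let $\Delta=\tr\ddbar$. For semipositive forms we have $0\leq\langle\beta,\xi\rangle\leq\tr\beta\,\tr\xi$. We use the Chern-Lu inequality in the following form \cite[Section 7.1]{JMR}. If $\xi$ is the pullback, under a holomorphic map, of a K\"ahler metric with bisectional curvature at most $\Lambda\geq0$, then
\begin{equation}\label{chernlu}
\Delta\log\tr\xi\geq\frac{\langle\Ric(\omega_t),\xi\rangle}{\tr\xi}-\Lambda\tr\xi
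\qquad\text{wherever }\xi\neq0 .
\end{equation}
Differentiating \eqref{ma} gives
\begin{equation}\label{ricci}
\Ric(\omega_t)\geq-\omega_t-C\omega_X-\ddbar\rho_t+a\,\ddbar\log(|s|^2+t).
\end{equation}
For $\ve>0$ the function $r\mapsto\log(e^r+\ve)$ is convex, with derivative in $[0,1]$. Therefore $\ddbar\rho_t$ and $\ddbar\log(|s|^2+t)$ are both bounded below by $-C\omega_X$.

\begin{lemma}\label{rough}
We have $\omega_t\geq C^{-1}\omega_X$ on a fixed neighborhood of $x$.
\end{lemma}
\begin{proof}
By \eqref{ricci}, $\Ric(\omega_t)\geq-\omega_t-\beta$, where $\beta=C\omega_X+\ddbar\rho_t\geq0$. Let $w=\tr\omega_X$. Applying \eqref{chernlu} with $\xi=\omega_X$ gives $\Delta\log w\geq-1-\tr\beta-Cw$, that is,
\[
\Delta(\log w+\rho_t)\geq-1-C_1w .
\]
On $X\setminus F$ we also have
\[
\Delta(\delta\log|s_F|^2-\vp_t)=\tr(\theta-\delta R_F+t\omega_X)-n\geq w-n .
\]
So the function
\[
Q=\log w+\rho_t+(C_1+1)(\delta\log|s_F|^2-\vp_t)
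\]
satisfies $\Delta Q\geq w-C$ on $X\setminus F$. It tends to $-\infty$ along $F$, so it has a maximum point, at which $w\leq C$. Since $\rho_t\leq C$ and $\vp_t\geq-C$, it follows that $Q\leq C$ everywhere. Near $x$ we have $|s_F|\geq c$ and $\vp_t\leq C$, and hence $w\leq C$.
\end{proof}

\begin{lemma}\label{local}
We have $\omega_t\geq C^{-1}(|y|^2+t)^{-a}\mn\,dy\wedge d\ov y$ on a fixed neighborhood of $x$.
\end{lemma}
\begin{proof}
Choose a coordinate ball $B=\{|z|<1\}$ centered at $x$, so small that on a neighborhood of $\ov B$ we have $|s|=|y|$, $|s_F|\geq c$, and the bound of Lemma \ref{rough}. Set
\[
\xi=\mn\,dy\wedge d\ov y,\qquad q=|y|^2+t,\qquad h=q^{-a}\tr\xi .
\]
Direct computation gives
\begin{equation}\label{twoforms}
\ddbar\log q=\frac{t}{q^2}\,\xi,\qquad
\ddbar q^{1-a}=(1-a)\frac{(1-a)|y|^2+t}{q^{1+a}}\,\xi\geq(1-a)^2q^{-a}\xi .
\end{equation}
The forms $\ddbar\rho_t$ are uniformly bounded on $B$, so \eqref{ricci} and Lemma \ref{rough} yield
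\[
\Ric(\omega_t)\geq-C\omega_t+\frac{at}{q^2}\,\xi .
\]
Apply \eqref{chernlu} to the map $y:B\to\mathbb C$, for which $\Lambda=0$. Since $\xi$ has rank at most one, $\langle\xi,\xi\rangle=(\tr\xi)^2$. Thus, wherever $h>0$,
\[
\Delta\log\tr\xi\geq-C+\frac{at}{q^2}\tr\xi=-C+a\,\Delta\log q ,
\]
which says that $\Delta\log h\geq-C$.

Let $\chi=1-|z|^2$. By Lemma \ref{rough}, $\Delta\log\chi\geq-C\chi^{-2}$ on $B$. Combining these inequalities with \eqref{twoforms}, we get
\[
\Delta\log\big(\chi^2h\,e^{q^{1-a}}\big)\geq(1-a)^2h-C\chi^{-2}
\]
wherever $h>0$. The function $\chi^2h\,e^{q^{1-a}}$ is continuous on $\ov B$ and vanishes on $\partial B$. At a positive maximum the last inequality gives $\chi^2h\leq C$. Since $0\leq q^{1-a}\leq C$, we conclude that $\chi^2h\leq C$ throughout $B$. So $h\leq C$ on $\{|z|\leq\frac12\}$, and the lemma follows from $\xi\leq(\tr\xi)\,\omega_t$.
\end{proof}

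\begin{proof}[Proof of Theorem \ref{key}]
Let $t\to0$ in Lemmas \ref{rough} and \ref{local}, using the weak convergence from Lemma \ref{conv}. The limiting inequalities hold pointwise on $N_0$, since both sides are smooth there.
\end{proof}

\section{The discriminant in codimension $2$}\label{seccodim}

We return to the Calabi-Yau setting. The standing hypotheses of Theorem \ref{key} hold by \eqref{twisted} and Lemma \ref{lower}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $x\in\Nreg\setminus D^{(1)}$, and let $U\subset\Nreg\setminus D^{(1)}$ be a small coordinate ball around $x$. Then $D\cap U$ has complex codimension at least $2$, so $U\setminus D$ is simply connected. By (H1), $z\mapsto[\Omega_z]$ is a holomorphic map from $U\setminus D$ to a fixed vector space. It extends to $U$ by Hartogs' theorem. By \eqref{hodge}, $e^{-u}$ is a fixed Hermitian form evaluated on this map. Hence $\mu$ extends smoothly to $U$, and the extension is positive by Lemma \ref{lower}.

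After shrinking $U$, Theorem \ref{key}(a) and the equation $\omega^n=\mu$ give
\[
C^{-1}\omega_N\leq\omega\leq C\omega_N\quad\text{on }U\setminus D .
\]
Write $\omega=\ddbar\psi$ on $U$, with $\psi$ bounded and psh. This current has no mass on $D$, so $\psi$ has bounded Laplacian, and $\psi\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Almost everywhere, the complex Hessian of $\psi$ lies in a compact set of positive definite matrices, and its determinant equals a smooth positive function.

The rest is standard elliptic regularity, for which H\"older continuity of the determinant suffices. On such a compact set, $\det^{1/n}$ coincides with a concave uniformly elliptic function of the real Hessian \cite{Wa}. A $W^{2,p}$ solution of the resulting equation, with $p>2n$, is a viscosity solution. The Evans-Krylov-Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC} then gives $\psi\in C^{2,\gamma}_{\rm loc}$ for some $\gamma>0$, and Schauder theory shows that $\psi$ is smooth.
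\end{proof}

\section{The main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\alpha_i=1-a_i$ be the rational numbers of Proposition \ref{volume}. On the resolution $X$, let $\tilde s_i$ define the strict transform of $D_i$, and fix a Hermitian metric on its line bundle, with curvature $R_i$. Away from the zeros of $\tilde s_i$,
\[
\ddbar|\tilde s_i|^{2\alpha_i}=\alpha_i^2|\tilde s_i|^{2\alpha_i-2}\mn\,\nabla\tilde s_i\wedge\ov{\nabla\tilde s_i}-\alpha_i|\tilde s_i|^{2\alpha_i}R_i .
\]
So for small $\kappa>0$ the form $\cone=\omega_X+\kappa\sum_i\ddbar|\tilde s_i|^{2\alpha_i}$ restricts to a conical metric with angles $2\pi\alpha_i$.

Fix $x\in\Nsnc$ and an adapted chart. For each $i\leq k$, the lower bound in \eqref{volest} gives $\omega^n\geq c\,|z_i|^{-2a_i}\omega_N^n$ near $x$. We may therefore apply Theorem \ref{key}(b) with $Y=D_i$ and $y=z_i$. Adding these $k$ inequalities to the one in Theorem \ref{key}(a), and comparing with \eqref{model}, we obtain
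\[
\omega\geq C^{-1}\cone\quad\text{near }x .
\]
All the eigenvalues of $\omega$ with respect to $\cone$ are thus at least $C^{-1}$. By the upper bound in \eqref{volest}, their product is at most $C(1-\sum_i\log|s_i|)^{A}$ with $A=n^2K$. Hence each eigenvalue obeys a bound of the same form. This proves \eqref{estimate} near $x$ away from $D$, and by part (a) and continuity it holds away from $D^{(1)}$.

If $N$ is smooth and $D^{(1)}$ has simple normal crossings, then $\Nsnc=N$ is compact, and finitely many of these neighborhoods cover it.
\end{proof}

\section{The case of the K\"ahler-Ricci flow}\label{secflow}

\begin{proof}[Proof of Theorem \ref{flow}]
The proof of Lemma \ref{lower} and the proof that $\alpha_i$ is rational use only that $\mu$ is the pushforward of a smooth positive volume form on $M$, so they apply to $f_*\mathcal M$. The other arguments concerning $\mu$ are local on $N$, and we reduce them to the previous case by a cyclic cover, as in \cite{GTZ}.

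Over a small chart $U\subset\Nreg$ one of the sections, say $\sigma_0$, has no zeros. There $\mathcal M=(G\circ f)\,|\sigma_0|^{2/\ell}$, where $G$ is a smooth positive function on $U$ with $\ddbar\log G=\omega_N$. The $\ell$-th roots of $\sigma_0$ form an unramified cover $M'\to f^{-1}(U)$ of degree $\ell$. The manifold $M'$ is K\"ahler and carries a tautological nowhere vanishing holomorphic $m$-form $\Omega$. If $f':M'\to U$ is the induced map, then
\[
\mu=G\,e^{-u}dV,\qquad\text{where}\quad e^{-u}dV=c\,f'_*\big((\mn)^{m^2}\Omega\wedge\ov\Omega\big).
\]
The fibers of $f'$ may be disconnected. However, the deck group permutes their components transitively and preserves $\Omega\wedge\ov\Omega$, so all the components contribute equally to $e^{-u}$. Thus \eqref{hodge}, (H1) and (H2) hold on $U\setminus D$. The polarization is now only real, but the curvature computation behind (H2) does not use an integral structure. The currents $\ddbar u$ again agree on overlaps. Consequently Proposition \ref{volume} holds, and $\mu$ extends to a smooth positive volume form on $\Nreg\setminus D^{(1)}$.

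Since $\vp$ is bounded, $\omega^n=e^\vp\mu$ is comparable to $\mu$. Also $\Ric(\omega)\geq-\omega$ by \eqref{twisted}, so Theorem \ref{key} applies as stated. In section \ref{seccodim} the determinant acquires the factor $e^\vp$, which is H\"older continuous because $\vp\in W^{2,p}_{\rm loc}$ for all $p$; the same regularity argument then applies. Section \ref{secmain} needs no change.
\end{proof}

\end{document}
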